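\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introtheo}{Theorem}[section]
\newtheorem{introcor}[introtheo]{Corollary}
\newtheorem{deftn}{Definition}[subsection]
\newtheorem{theo}[deftn]{Theorem}
\newtheorem{prop}[deftn]{Proposition}
\newtheorem{lemma}[deftn]{Lemma}
\newtheorem{cor}[deftn]{Corollary}

\def\leq{\leqslant}\def\geq{\geqslant}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}\def\Gm{\mathbb{G}_m}\def\cO{\mathcal{O}}\def\cN{\mathcal{N}}
\def\fM{\mathfrak{M}}
\def\bG{\mathbf{G}}\def\bH{\mathbf{H}}\def\bI{\mathbf{I}}\def\bL{\mathbf{L}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\im}{im}

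\title{Inertia and the algebraicity of mod $p$ Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a proper smooth variety over a number field $K$, with semi-stable
reduction at a place above $p$ of ramification index $e$. Let $\Gamma$ be the
group generated by the inertia groups above this place, acting on the
semisimplification of $H^r(X_{\bar K},\F_p)$. We prove that if $p-1>5er$ and
$p>250$, then $\Gamma$ lies between $\bG(\F_p)$ and its commutator subgroup, for
a connected reductive group $\bG$. The bound does not involve the Betti numbers
of $X$, and the constant $5$ is optimal. The local ingredient extends Serre's
tame inertia conjecture to the whole inertia group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime and $k$ an algebraic closure of $\F_p$. Let $K$ be a number
field with absolute Galois group $G_K$. For a finite place $v$, write
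$I_v\subset G_K$ for an inertia group at $v$. If $v\mid p$, let $e_v$ be the
absolute ramification index of $v$; otherwise put $e_v=1$. We fix a proper
smooth scheme $X$ over $K$ and an integer $r\geq1$, and we put
$H=H^r_{\text{\'et}}(X_{\bar K},\F_p)$. We call $X$ \emph{semi-stable at $v$} if
it has a proper semi-stable model over the integers of $K_v$.

All algebraic groups are smooth and affine. If $\bG$ is connected reductive over
$\F_p$ and $p\geq5$, then $\bG(\F_p)^+$ denotes the commutator subgroup of
$\bG(\F_p)$. It is perfect, and modulo its centre it is a product of simple
groups of Lie type in characteristic $p$.

\medskip

In \cite[1.13]{Se1}, Serre asked whether the exponents of tame inertia on the
dual of $H$ are at most $e_vr$. Caruso \cite{Ca} proved this when $X$ is
semi-stable at $v$. The main use of such a bound is to force the Galois image to
come from an algebraic group. For an elliptic curve, it eliminates the
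exceptional subgroups $A_4$, $S_4$, $A_5$ of $\PGL_2(\F_p)$. In higher rank it is
combined with the theorems of Nori \cite{No1} or Larsen and Pink \cite{LP}, as in
the work of Serre \cite{Se2}, Wintenberger \cite{Wi} and Hui \cite{Hu}; see
\cite{Zy,BL} for effective versions for abelian varieties. All these results
need $p$ to be large in terms of $\dim H$. We show that no such condition is
needed, and we find the best constant.

\begin{introtheo}\label{th:main}
Assume $p>250$. Let $\Sigma$ be a set of finite places of $K$ such that, for each
$v\in\Sigma$, the scheme $X$ is semi-stable at $v$ and
\[ p-1>5\,e_v\,r. \]
Let $V$ be the semisimplification of the $G_K$-module $H$, and let
$\Gamma\subset\GL(V)$ be generated by the images of all conjugates of the $I_v$,
$v\in\Sigma$. Then there is a connected reductive subgroup $\bG\subset\GL_V$,
defined over $\F_p$ and normalised by $G_K$, such that
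\[ \bG(\F_p)^+\subset\Gamma\subset\bG(\F_p). \]
\end{introtheo}

\noindent
Here $\dim H$ may be arbitrarily large compared with $p$, and the integral
cohomology may have torsion. For every $p\equiv1\pmod5$ the conclusion fails in
an example with $p-1=5e_vr$ (paragraph \ref{ss:sharp}).

When $e_v>1$, the exponents of tame inertia are not enough to prove the theorem.
Tame inertia may act by scalars while wild inertia acts non-trivially, as on the
$p$-torsion of the Lubin--Tate group of a ramified quadratic extension of
$\Q_p$. We therefore prove a local statement about all of $I_v$. It rests on the
comparison theorem of \cite{Ca}.

\begin{introtheo}\label{th:local}
Let $X$ be semi-stable at $v$, and let $d\geq1$ satisfy $d\,e_vr<p-1$. Then the
image of $I_v$ in $\GL(H)$ is contained in a connected algebraic $\F_p$-subgroup
$\bI\subset\GL_H$ with the following property: for $i+j\leq d$, the groups $I_v$
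and $\bI(k)$ span the same algebra of endomorphisms of
$H^{\otimes i}\otimes(H^\vee)^{\otimes j}\otimes k$.
\end{introtheo}

Let $K(X,p)$ be the extension of $K$ cut out by the groups
$H^r_{\text{\'et}}(X_{\bar K},\Z/p^n\Z)$, $n\geq1$.

\begin{introcor}\label{cor:main}
\begin{enumerate}
\item[i)] Under the hypotheses of Theorem \ref{th:main}, let $K'/K$ be a Galois
subextension of $K(X,p)$ whose group is finite, simple, non-abelian and not of
Lie type in characteristic $p$. Then $K'/K$ is unramified at $\Sigma$.
\item[ii)] Let $K=\Q$, let $X$ be semi-stable at every prime, and let
$p>\max(250,5r+1)$. Then the whole image of $G_\Q$ in $\GL(V)$ lies between
$\bG(\F_p)^+$ and $\bG(\F_p)$ for a connected reductive group $\bG$.
\item[iii)] If $(X,r,p)$ and $(X',r',p')$ are as in {\rm ii)} and $p\neq p'$,
then $\Q(X,p)\cap\Q(X',p')$ is abelian over $\Q$.
\end{enumerate}
\end{introcor}

We do not determine $\bG$. In particular we prove neither Serre's uniformity
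conjecture nor an open image theorem. The number $250$ comes from the method and
is not claimed to be optimal. Theorem \ref{th:main} uses the classification of
finite simple groups, and Theorem \ref{th:local} does not.

\medskip

Section \ref{s:phi} puts the relevant $\varphi$-modules in a polynomial normal
form. Section \ref{s:env} uses that form to attach a connected group to inertia.
Section \ref{s:fin} is group theory: it shows that a finite group cannot imitate
a connected group on fourth tensor powers and be generated by inertia, unless it
is of Lie type. Section \ref{s:gal} returns to \'etale cohomology and proves the
statements above.

\section{The $\varphi$-modules of small width}\label{s:phi}

\subsection{Lattices and width}

Put $F=k((u))$. In this section $V$ is a finite-dimensional continuous
$\F_p$-representation of $G_F$. The space
$D(V)=(V\otimes F^{\rm sep})^{G_F}$ carries a semilinear operator $\varphi$,
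induced by the $p$-th power map of $F^{\rm sep}$. The functor $D$ is an exact
tensor equivalence onto \'etale $\varphi$-modules, and
$V=(D(V)\otimes_FF^{\rm sep})^{\varphi=1}$. In the same way, $\F_p$-local
systems on $\Gm=\operatorname{Spec}k[u^{\pm1}]$ correspond to \'etale
$\varphi$-modules over $k[u^{\pm1}]$. If $\fM\subset D(V)$ is a
$k[[u]]$-lattice, let $\Phi(\fM)$ be the lattice spanned by $\varphi(\fM)$.

\begin{deftn}
We say that $V$ has \emph{width $\leq w$} if there are an integer $a$ and a
lattice $\fM\subset D(V)$ such that
\begin{equation}\label{eq:width}
u^{a+w}\fM\subset\Phi(\fM)\subset u^a\fM.
\end{equation}
\end{deftn}

The lattice induced by $\fM$ on a subquotient satisfies \eqref{eq:width} with the
same $a$ and $w$. So any direct sum of subquotients of $V$ has width $\leq w$.
For the rest of the section we fix $V,a,w,\fM$ as above, with $w<p-1$. The next
two lemmas are standard and go back to Raynaud.

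\begin{lemma}\label{lem:unique}
For the given $a$, the lattice $\fM$ is the only one satisfying \eqref{eq:width}.
\end{lemma}

\begin{proof}
Let $\fM'$ be another, and let $m$ be the least integer with
$u^m\fM\subset\fM'$. By elementary divisors, $pm$ is the least integer with
$u^{pm}\Phi(\fM)\subset\Phi(\fM')$. But
$u^{m+w}\Phi(\fM)\subset u^{a+w}\fM'\subset\Phi(\fM')$. Hence $(p-1)m\leq w$, so
$m\leq0$ and $\fM\subset\fM'$. We conclude by symmetry.
\end{proof}

\subsection{The simple objects}

\begin{lemma}\label{lem:simple}
If $V$ is irreducible of dimension $h$, then $\fM$ has a basis
$(e_i)_{i\in\Z/h\Z}$ with $\varphi(e_i)=u^{a_i}e_{i+1}$ and $a\leq a_i\leq a+w$.
\end{lemma}

\begin{proof}
Wild inertia acts trivially, so $V$ is a line over $\F_q$, $q=p^h$, on which
$G_F$ acts by a character. By Lemma \ref{lem:unique}, the action of $\F_q$ on
$D(V)$ preserves $\fM$. The idempotents of $\F_q\otimes k$ split $\fM$ into $h$
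modules of rank one, which $\varphi$ permutes cyclically. Choose a generator
$e_0$ of one of them, and define generators $e_{i+1}=u^{-a_i}\varphi(e_i)$ in
turn. Then $e_h=ce_0$ for a unit $c$. Multiplying $e_0$ by a $(q-1)$-th root of
$c^{-1}$ makes $c=1$.
\end{proof}

We fix an injective homomorphism $\iota:k^\times\to\C^\times$. An invertible
matrix over $k$ is called \emph{narrow} if $\iota$ sends its eigenvalues into an
arc of the unit circle of length $<2\pi/5$.

\begin{cor}\label{cor:narrow}
If $5w<p-1$, the image of $G_F$ in $\GL(V)$ is generated by unipotent elements
and one narrow element.
\end{cor}

\begin{proof}
Let $h$ be a common multiple of the dimensions of the composition factors of
$V$, and let $q=p^h$. Let $\theta:G_F\to\F_q^\times$ be the character giving the
action on $u^{1/(q-1)}$. In the basis of Lemma \ref{lem:simple}, the vector
$\sum x_ie_i$ is fixed by $\varphi$ exactly when $x_{i+1}=u^{a_i}x_i^p$ for all
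$i$. So the composition factors of $V\otimes k$ are characters $\theta^{-n}$ with
$n=\sum_{i=0}^{h-1}n_ip^i$ and $a\leq n_i\leq a+w$. These integers $n$ lie in an
interval of length $w(q-1)/(p-1)$.

Choose $t$ with $\iota\theta(t)=\exp(2\pi i/(q-1))$. Its eigenvalues are sent
into an arc of length $2\pi w/(p-1)$. Finally $t$ and $\ker\theta$ generate
$G_F$, and $\ker\theta$ acts unipotently.
\end{proof}

\subsection{A polynomial normal form}

Polynomial matrices for the Frobenius of Kisin modules are familiar from
deformation theory, for instance in the work of Caruso, David and M\'ezard and of
Le, Le Hung, Levin and Morra. We need one whose monodromy over all of $\Gm$ is
known.

\begin{prop}\label{prop:normal}
There is a matrix $A\in\GL(V\otimes k[u^{\pm1}])$ such that:
\begin{enumerate}
\item[i)] $A$ involves only the powers $u^i$ with $a\leq i\leq a+w$, and $A^{-1}$
only those with $-a-w\leq i\leq-a$;
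\item[ii)] $A(1)=1$;
\item[iii)] the local system on $\Gm$ of solutions of $x=A\,x^{(p)}$, whose stalk
at $1$ is $V$, has the image of $G_F$ as its monodromy group.
\end{enumerate}
Here $x^{(p)}$ is obtained by raising the coordinates of $x$, in a basis of $V$,
to the power $p$.
\end{prop}

\begin{proof}
Let $J$ be the image of $G_F$. By the theorem of Katz and Gabber
\cite[1.4.1]{Ka}, the corresponding extension of $F$ comes from a connected
\'etale Galois cover of $\Gm$ with the same group $J$, tamely ramified at
$\infty$. So $V$ extends to a local system $\mathbb V$ on $\Gm$, and we may
identify its stalk at $1$ with $V$ so that the monodromy group is $J$. Let
$\mathcal D$ be its $\varphi$-module. Then $\mathcal D\otimes F=D(V)$.

A composition series of $V$ is $J$-stable, so it filters $\mathbb V$,
$\mathcal D$ and $\fM$. The graded pieces of $\mathbb V$ are tame. The formulas
of Lemma \ref{lem:simple} also define tame local systems on $\Gm$, and restriction
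to $F$ is fully faithful on tame local systems. Hence the basis $(e_i)$ of a
graded piece of $\fM$ is also a basis of the corresponding graded piece of
$\mathcal D$.

Inertia at $\infty$ acts through a group of order prime to $p$. So the filtration
of $\mathcal D\otimes k((1/u))$ splits compatibly with $\varphi$. Choose a
splitting, and let $\fM_\infty$ be the $k[[1/u]]$-lattice spanned by all the
$e_i$. Gluing $\fM$, $\mathcal D$ and $\fM_\infty$ gives a vector bundle on
$\PP^1$. It is a successive extension of trivial bundles, hence trivial, since
$H^1(\PP^1,\cO)=0$.

Take the basis of global sections whose value at $1$ is a given basis of $V$, and
let $A$ be the matrix of $\varphi$. Then ii) and iii) hold. The orders of
$A^{\pm1}$ at $0$ are bounded by \eqref{eq:width}, and their orders at $\infty$
by the formulas $\varphi(e_i)=u^{a_i}e_{i+1}$. This gives i).
\end{proof}

\section{The envelopes}\label{s:env}

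\subsection{Definition and first properties}\label{ss:envdef}

Let $V$ be a finite-dimensional $\F_p$-vector space. Put
$T^{i,j}=V^{\otimes i}\otimes(V^\vee)^{\otimes j}$. A subscript $k$ denotes
extension of scalars, and $\sigma$ denotes the Frobenius endomorphism of $\GL_V$.

\begin{deftn}
A \emph{$d$-envelope} of a subgroup $\Gamma\subset\GL(V)$ is a connected
$\F_p$-subgroup $\bG\subset\GL_V$ such that $\Gamma\subset\bG(\F_p)$, and such
that $\Gamma$ and $\bG(k)$ span the same subalgebra of $\End(T^{i,j}_k)$ whenever
$i+j\leq d$.
\end{deftn}

In that case $\Gamma$ and $\bG$ have the same stable subspaces in $T^{i,j}_k$,
and the same homomorphisms between its subquotients.

Suppose that finitely many groups $\Gamma_\alpha$ have $d$-envelopes
$\bG_\alpha$. The abstract group generated by the $\bG_\alpha(k)$ is closed,
connected and $\sigma$-stable. It is therefore a $d$-envelope of the group
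generated by the $\Gamma_\alpha$.

\begin{lemma}\label{lem:unip}
If $g\in\GL(V)$ satisfies $(g-1)^{r+1}=0$ and $dr<p$, then $\langle g\rangle$ has
a $d$-envelope.
\end{lemma}

\begin{proof}
Take the one-parameter group $g^s=\sum_{i\leq r}\binom si(g-1)^i$. Its action on
$T^{i,j}_k$ is a polynomial in $s$ of degree $\leq dr<p$. By interpolation, every
value is a linear combination of the values at $s\in\F_p$.
\end{proof}

\subsection{The envelope of a local Galois group}

The use of the Lang isogeny below follows Nori \cite{No2}.

\begin{prop}\label{prop:env}
Let $V$ be a representation of $G_F$ of width $\leq w$, with $d\geq1$ and
$dw<p-1$. Then the image $J$ of $G_F$ has a $d$-envelope.
\end{prop}

\begin{proof}
Let $A$ be given by Proposition \ref{prop:normal}. Let $\bI$ be the group
generated by $A(k^\times)$ and its images under the powers of $\sigma$. These are
irreducible constructible sets containing $1$. So $\bI$ is closed, connected and
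defined over $\F_p$.

The frames of the local system are the solutions $Y$ of $Y\sigma(Y)^{-1}=A$. Thus
the frame cover is the pull-back by $A$ of the Lang isogeny of $\GL_V$. It
contains the pull-back of the Lang isogeny of $\bI$, a finite \'etale cover whose
fibre at $1$ is $\bI(\F_p)$. Hence $J\subset\bI(\F_p)$.

Let $T$ be a direct sum of copies of $T^{i,j}$, with $i+j\leq d$, and let
$T'\subset T$ be a non-zero $J$-stable $\F_p$-subspace. We claim that $T'_k$ is
$\bI$-stable. Let $B$ be the matrix by which $A$ acts on $T$. The subspace $T'$
defines a local subsystem, and so a subbundle of $T\otimes\cO$ over $\Gm$. Extend
it to a subbundle $\cN\subset T\otimes\cO$ over $\PP^1$. If $\mathrm{Fr}$ is the
absolute Frobenius, then $\mathrm{Fr}^*\cN$ is again a subbundle of
$T\otimes\cO$, and
\[ B\cdot\mathrm{Fr}^*\cN=\cN\quad\text{over }\Gm. \]
The exponents of $u$ in $B^{-1}$ lie in an interval of length $dw$. So a suitable
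multiple $u^cB^{-1}$ defines a map $\cN\to(\mathrm{Fr}^*\cN)(dw)$ over $\PP^1$,
which is generically an isomorphism.

Write $\cN\simeq\bigoplus\cO(-m_\nu)$, where all $m_\nu\geq0$, and let
$m=\max m_\nu$. Then $\cO(dw-pm)$ is a direct summand of
$(\mathrm{Fr}^*\cN)(dw)$, so it receives a non-zero map from some $\cO(-m_\nu)$.
Therefore $-m\leq dw-pm$. Since $dw<p-1$, we get $m=0$. So $\cN$ is a constant
subbundle, and its fibre at $1$ shows that $\cN=T'\otimes\cO$. It follows that
$A(k^\times)$ preserves $T'_k$. As $T'$ is defined over $\F_p$, so does $\bI$.
This proves the claim.

Apply the claim to $T=\End(T^{i,j})$, with the action by left multiplication, and
to the $\F_p$-span $T'$ of $J$. Since $1\in T'$, the image of $\bI(k)$ lies in
$T'_k$.
\end{proof}

\section{Finite groups with an envelope}\label{s:fin}

\subsection{Statement and first reductions}

This section proves the following result. Recognising a finite group from its
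small tensor powers is the idea behind Larsen's alternative and the work of
Guralnick and Tiep \cite{GT}.

\begin{theo}\label{th:group}
Let $p>250$. Let $\Gamma\subset\GL(V)$ act semisimply, and suppose that it is
generated by unipotent elements and narrow elements. If $\bG$ is a $4$-envelope
of $\Gamma$, then $\bG$ is reductive and $\bG(\F_p)^+\subset\Gamma$.
\end{theo}

The module $V_k$ is semisimple for $\Gamma$, hence for $\bG$. So $\bG$ is
reductive. If it is a torus there is nothing more to prove. Otherwise fix a
simple factor $\bH$ of $\bG^{\rm ad}_k$, and let $\Delta$ be the image of
$\Gamma$ in $\bH(k)$. We keep this notation until paragraph \ref{ss:end}.

Let $\bH^{\rm sc}$ be the simply connected cover of $\bH$, and let $M$ be the
quotient of $\Lie\bH^{\rm sc}$ by its centre. As $p>3$, the algebra
$\Lie\bH^{\rm sc}$ is perfect, $M$ is a simple Lie algebra, and
$\bH=\Aut(M)^0$ by \cite{St2}. As an $\bH$-module, $M$ is irreducible, and its
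highest weight is the highest root. The group $\bH(k)$ is simple, so no element
other than $1$ acts on $M$ as a scalar.

The module $M$ is a subquotient of $\Lie\bG_k\subset T^{1,1}_k$, so $\End(M)$ is
a subquotient of $T^{2,2}_k$. Consequently:
\begin{equation}\label{eq:star}
\text{every $\Delta$-stable subspace of $M$ or of $\End(M)$ is $\bH$-stable.}
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $M=M_1\otimes\cdots\otimes M_m$ with all $\dim M_j\geq2$. If $\Delta$
permutes the subalgebras $\End(M_j)$, then $m=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $S=\sum_j\End(M_j)$ is $\bH$-stable. For $x=\sum x_j\in S$ we
have $x^2\equiv2\sum_{i<j}x_ix_j\pmod S$. So $x^2\in S$ exactly when at most one
$x_j$ is non-scalar. Hence $\bH$ preserves $\bigcup_j\End(M_j)$. Being connected,
it preserves each $\End(M_j)$.

The $M_j$ are thus irreducible $\bH^{\rm sc}$-modules, whose non-zero highest
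weights add up to the highest root. That root is a fundamental weight, except in
type $A_l$, where it is $\varpi_1+\varpi_l$, and in type $C_l$, where it is
$2\varpi_1$. In those cases $m\geq2$ would give $\dim M=(l+1)^2$ or $(2l)^2$,
which is false.
\end{proof}

\begin{lemma}\label{lem:simplegp}
The group $\Delta$ has a non-abelian simple normal subgroup $L$ acting
irreducibly on $M$. In particular $L$ has trivial centraliser in $\bH(k)$, and
$\Delta\subset\Aut(L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $\Delta$ is irreducible on $M$. Let $L$ be a minimal normal
subgroup, and let $R\subset\End(M)$ be its span. This algebra is semisimple by
Clifford's theorem, and $\bH$-stable by \eqref{eq:star}. The connected group
$\bH$ fixes its central idempotents, so $R$ is simple. Thus $M=M_1\otimes M_2$
with $R=\End(M_1)\neq k$, and Lemma \ref{lem:tensor} gives $R=\End(M)$.

So $L$ is irreducible on $M$. It is then non-abelian, hence a product
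$L_1\times\cdots\times L_m$ of non-abelian simple groups permuted by $\Delta$.
The module $M$ is a tensor product of non-trivial irreducible $L_j$-modules, and
Lemma \ref{lem:tensor} gives $m=1$.
\end{proof}

\subsection{Groups of order prime to $p$}

The constant $5$ comes from the following lemma. With $\pi/3$ in place of
$2\pi/5$ it is Blichfeldt's theorem \cite{Bl}. The refinement is, to our
knowledge, due to G.~R.~Robinson. We include a proof.

\begin{lemma}\label{lem:blich}
Let $G\subset\GL_n(\C)$ be a finite group all of whose normal subgroups act
isotypically. If the eigenvalues of $t\in G$ lie in an arc of length $<2\pi/5$,
then $t$ is scalar.
\end{lemma}

\begin{proof}
We may assume that $G$ is unitary.

First suppose that $t$ has an eigenvalue $\alpha$ at angular distance $<\pi/3$
from all the others. Put $t_0=\alpha^{-1}t$ and $U=\ker(t_0-1)$, so that
$\|t_0-1\|<1$. We show that every $G$-conjugate $s$ of $t_0$ preserves $U$. If
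not, choose an offending $s$ with $\|(s-1)|_U\|$ minimal. For $x\in U$,
\[ \|(s^{-1}t_0s-1)x\|=\|(t_0-1)(s-1)x\|. \]
By minimality, $s^{-1}t_0s$ preserves $U$, that is, $t_0$ preserves $sU$. Since
$sU\neq U$, some $sx$ with $0\neq x\in U$ is an eigenvector of $t_0$ for an
eigenvalue other than $1$. Then $sx$ is orthogonal to $x$, contradicting
$\|s-1\|<1$. So the normal closure of $t$ preserves $U$. It acts isotypically,
and therefore $t=\alpha$.

Now suppose that the lemma fails. Choose a non-scalar $t$ whose eigenvalues lie
in an arc of least possible length $\theta<2\pi/5$. Write them as
$\beta e^{i\psi}$ with $0\leq\psi\leq\theta$, both ends being attained. By the
first step, each $\psi$ satisfies $\psi\geq\pi/3$ or $\psi\leq\theta-\pi/3$. In
particular $\theta\geq\pi/3$, and each $6\psi$ lies in $[0,6\theta-2\pi]$ modulo
$2\pi$. Since $6\theta-2\pi<\theta$, the element $t^6$ is scalar. Hence
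$\theta=\pi/3$, and $t$ has exactly two eigenvalues.

Let $s$ be a conjugate of $t$. The algebra generated by $s$ and $t$ is generated
by two orthogonal projections, so its irreducible constituents have dimension at
most $2$. A constituent of dimension $2$ would give two rotations of order $6$
with distinct axes in a finite subgroup of $\mathrm{SO}(3)$, which is impossible.
So the normal closure of $t$ is abelian. It acts isotypically, so $t$ is scalar,
a contradiction.
\end{proof}

\begin{prop}\label{prop:pdivides}
The order of $\Delta$ is divisible by $p$.
\end{prop}

\begin{proof}
Suppose not. Unipotent elements of $\Gamma$ then have trivial image in $\Delta$,
so some narrow $t\in\Gamma$ has non-trivial image.

Let $\bH'\subset\bG_k$ be the almost simple normal subgroup lying over $\bH$.
Choose an irreducible $\bG$-submodule of $V_k$ on which $\bH'$ acts
non-trivially. It has the form $U\otimes U'$, where $\bH'$ acts irreducibly on
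$U$ and its centraliser acts on $U'$. This gives an embedding
$\bH(k)\subset\PGL(U)$. Let $\tilde\Delta\subset\SL(U)$ be the inverse image of
$\Delta$. Its order is prime to $p$.

The space $\End(U)$ is a subquotient of $T^{1,1}_k$. So the span of a normal
subgroup of $\tilde\Delta$ is a semisimple algebra stable under $\bH$. As in
Lemma \ref{lem:simplegp}, it is simple. Thus all normal subgroups of
$\tilde\Delta$ act isotypically on $U$.

Lift $U$ to a complex representation of $\tilde\Delta$, using $\iota$ to lift
eigenvalues. Normal subgroups still act isotypically. The element $t$ acts on
$U\otimes U'$ as $\tilde t\otimes t'$ with $\tilde t\in\tilde\Delta$. Then
$\tilde t$ is narrow and not scalar, contradicting Lemma \ref{lem:blich}.
\end{proof}

\subsection{The size of conjugacy classes}

If $\bH$ is of classical type, let $W$ be its natural projective representation.
Otherwise let $W=M$. Put $n=\dim W$.

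\begin{lemma}\label{lem:class}
Suppose that $\bH$ is classical and $n\geq249$. Let $g\in\Delta$, lifted to $W$,
be such that $g-\lambda$ has rank $\geq2$ for all $\lambda\in k$. Then $g$ has at
least $n^4/30$ conjugates in $\Delta$.
\end{lemma}

\begin{proof}
Let $S\subset\End(M)$ be the span of the $\Delta$-conjugates of $g$. By
\eqref{eq:star} it is an $\bH$-module. We show that it has a weight
$\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$, in the usual coordinates.
The Weyl orbit of such a weight has at least
$16\binom{\lfloor n/2\rfloor}4\geq(n-7)^4/24\geq n^4/30$ elements, so this
suffices.

In type $A$, the coefficient of the elementary matrix $E_{34}$ in
$gE_{12}g^{-1}$ is $g_{31}(g^{-1})_{24}$. As $g$ is not scalar, each factor is
non-zero for a general basis of $W$. So $S$ has the weight
$\epsilon_3-\epsilon_4-\epsilon_1+\epsilon_2$.

In the other types, take the lift $g$ to be an isometry of $W$. Then $M$ is
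$\mathrm{Sym}^2W$ or $\Lambda^2W$. By Witt's theorem it is enough to find
independent vectors $x_1,\dots,x_4$, spanning a totally isotropic subspace, with
\begin{equation}\label{eq:coef}
\langle gx_1,x_3\rangle\langle gx_2,x_4\rangle
\pm\langle gx_2,x_3\rangle\langle gx_1,x_4\rangle\neq0.
\end{equation}
The sign is $+$ in the symplectic case and $-$ in the orthogonal case. Indeed,
the left side is the pairing of $g(x_1x_2)$ with $x_3x_4$ in $M$.

We first find a totally isotropic plane $P$ with $gP\cap P=0$. Suppose there is
none. The isotropic vectors form an irreducible variety spanning $W$, so a
general isotropic $x$ is not an eigenvector of $g$. Put $Y=\langle x,gx\rangle$.
Every isotropic $y\in x^\perp$ outside $Y$ then lies in the kernel of
$g-\lambda:x^\perp\to W/Y$ for some $\lambda$. For all but finitely many
$\lambda$ this kernel has dimension $\leq2$, since that is true of the natural
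map $x^\perp\to W/Y$. These small kernels sweep out a set of dimension $\leq3$.
The isotropic vectors of $x^\perp$ form an irreducible variety of dimension
$\geq n-2$ spanning $x^\perp$. Hence $(g-\lambda)x^\perp\subset Y$ for some
$\lambda$.

So $h=g-\lambda$ has rank $\leq3$. This determines $\lambda$, independently of
$x$. Now choose $x$ outside $\im h$ and outside $(\ker h)^\perp$. Then
$\im h=h(x^\perp)$ is a subspace of the plane $Y$ not containing $x$. So $h$ has
rank $\leq1$, contrary to the hypothesis.

Let $x_1,x_2$ be a basis of $P$. Choose an isotropic $x_3\in P^\perp$, outside
$P+gP$ and not orthogonal to $gP$. The left side of \eqref{eq:coef} equals
$\langle y,x_4\rangle$ for a non-zero $y\in gP$, and $y\notin P+kx_3$. The space
$(P+kx_3)^\perp$ is spanned by its isotropic vectors outside $P+kx_3$. One of
them is not orthogonal to $y$, and we take it as $x_4$.
\end{proof}

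\begin{prop}\label{prop:charp}
The group $L$ is of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Suppose not. We use the following consequence of \cite[Theorem 2.1]{GHT}, which
rests on work of Blau and Zhang. Let $p>11$, and let a finite group generated by
$p$-elements have a faithful irreducible representation over $k$ of dimension
between $2$ and $p-3$. Then modulo its centre it is a product of simple groups of
Lie type in characteristic $p$.

Let $\Delta_0$ be the group generated by the $p$-elements of the inverse image of
$\Delta$ in $\SL(W)$. By Proposition \ref{prop:pdivides}, its image in $\Delta$
is a non-trivial normal subgroup, so it contains $L$. Thus $L$ is a composition
factor of the image of $\Delta_0$ on some composition factor of $W$. The result
just quoted gives
\[ n\geq p-2\geq249. \]
In particular $\bH$ is classical.

The group $L$ fixes no line in $W$, since the stabiliser of that line in $M$
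would be a proper non-zero $L$-stable subspace. So if $L$ is generated by fewer
than $n$ conjugates of an element $g$, then $g$ has no eigenspace of codimension
$\leq1$. By Lemma \ref{lem:class}, we reach a contradiction once we find $g\in L$
such that:
\begin{itemize}
\item fewer than $n$ conjugates of $g$ generate $L$;
\item $g$ has fewer than $n^4/30$ images under $\Aut(L)$.
\end{itemize}
We go through the classification. Since $p>71$ divides $|\Aut(L)|$, the group $L$
is not sporadic. For the same reason it is neither the Tits group nor one of the
small exceptions in the tables cited below.

If $L=A_m$, then $m\geq p$, and $n\geq m-2$ by \cite[5.3.7]{KL}. Take a $3$-cycle
$g$. The group is generated by $\lfloor m/2\rfloor<n$ three-cycles, and there are
at most $(n+2)^3/3<n^4/30$ of them.

Let $L$ be of Lie type with parameter $q$ prime to $p$, in the notation of
\cite{KL}. Define $b$ as follows.
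\[
\begin{array}{c|ccc}
L&\mathrm{PSL}_m,\ \mathrm{PSU}_m&\mathrm{PSp}_{2m}&
\mathrm{P}\Omega_m^{(\pm)}\ (m\geq7)\\ \hline
b&m-1&m&m-3
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
L&G_2&{}^3D_4&F_4&E_6,\ {}^2E_6&E_7&E_8&{}^2B_2&{}^2G_2&{}^2F_4\\ \hline
b&3&5&8&11&17&29&3/2&2&11/2
\end{array}
\]
The Landazuri--Seitz bounds \cite[Table 5.3.A]{KL} give $n\geq q^b/4$ in every
case, and the order formulas give $|L|\leq q^{2b^2+b}$.

Let $g$ be a long root element, that is, a non-trivial element of the centre of
the highest root subgroup. This centre has order $q$, and its normaliser is a
parabolic subgroup $Q$. So there are at most $(q-1)[L:Q]$ long root elements. By
the order formulas this number is at most $2q^{2b}$. For example, it is
$(q^m-1)(q^{m-1}-1)/(q-1)$ for $\mathrm{PSL}_m(q)$ and $q^{2m}-1$ for
$\mathrm{PSp}_{2m}(q)$. A subgroup of index $\leq2$ in $\Aut(L)$ preserves the
set of long root elements. Hence $g$ has at most $4q^{2b}\leq64n^2<n^4/30$ images
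under $\Aut(L)$.

Finally, $L$ is generated by at most $\log_2|L|$ conjugates of $g$, because each
new generator at least doubles the order. With $x=\log_2(4n)$ we have
$b\leq b\log_2q\leq x$. So $\log_2|L|\leq x(2x+1)$, which is less than $n$ for
$n\geq249$.
\end{proof}

\subsection{The defining characteristic}

We use Steinberg's theorems on the representations, automorphisms and
isomorphisms of finite groups of Lie type; see \cite{St1} and
\cite[Chapter 2]{GLS}. For a representation $N$ over $k$, let $N^{(p^j)}$ be its
$j$-th Frobenius twist.

\begin{prop}\label{prop:standard}
There is a structure on $\bH$ over a finite field $\F_q$, with Frobenius
endomorphism $\tau$, such that $\Delta\subset\bH^\tau$ and
$L=[\bH^\tau,\bH^\tau]$.
\end{prop}

\begin{proof}
Write $L=\bL(\F_q)/\text{centre}$, with $\bL$ simply connected and absolutely
almost simple, and $q=p^f$. As an $\bL(\F_q)$-module,
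$M=\bigotimes_{j=0}^{f-1}M_j^{(p^j)}$, where the $M_j$ are uniquely determined
restricted irreducible $\bL$-modules.

An element $\delta\in\Delta$ acts on $L$ by an algebraic automorphism $\beta$ of
$\bL_k$ composed with a power $p^s$ of Frobenius, where $0\leq s<f$. This
automorphism preserves the isomorphism class of $M$, so it permutes the classes
of the factors, shifting $j$ by $s$ modulo $f$. By Schur's lemma, $\delta$
permutes their endomorphism algebras. By Lemma \ref{lem:tensor}, only one factor
is non-trivial. After changing the identification of $L$ by a field automorphism,
we may assume that it is $M_0$. Then $s=0$ for all $\delta$.

Thus the action of $L$ extends to a restricted irreducible representation
$\rho:\bL_k\to\GL(M)$. The restricted representations $\rho$ and
$\rho\circ\beta$ are isomorphic on $\bL(\F_q)$, hence on $\bL_k$, and $\delta$
intertwines them by Schur's lemma. So
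$\mathfrak l=d\rho(\Lie\bL_k)$ is $\Delta$-stable. By \eqref{eq:star} it is
$\bH$-stable.

The algebra $\mathfrak l$ is perfect, and it acts irreducibly on $M$ by Curtis's
theorem. Its image $\mathfrak s$ modulo scalars is the simple quotient of
$\Lie\bL_k$. We have $\Aut(\mathfrak s)^0=\bL_k^{\rm ad}$. So for $h\in\bH(k)$
there is $l\in\bL(k)$ such that $\rho(l)^{-1}h$ acts trivially on $\mathfrak s$.
This element then acts trivially on $\mathfrak l=[\mathfrak l,\mathfrak l]$, so
it is a scalar. Taking commutators gives $\bH\subset\rho(\bL_k)$.

The map $d\rho$ is non-zero on every root space. So $\rho$ is a central isogeny
onto its image, and the derived algebra of $\Lie\rho(\bL_k)$ is $\mathfrak l$.
The perfect algebra $\Lie\bH^{\rm sc}$ therefore maps to $\mathfrak l$. Its image
in $\mathfrak s$ is non-zero and $L$-stable, hence equal to $\mathfrak s$, on
which $L$ acts irreducibly. So $\mathfrak s\simeq M$ as Lie algebras. Comparing
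automorphism groups gives $\dim\bL=\dim\bH$, so $\rho$ identifies $\bH$ with
$\bL_k^{\rm ad}$.

This gives the $\F_q$-structure, and $L=[\bH^\tau,\bH^\tau]$. For
$\delta\in\Delta$, the element $\delta^{-1}\tau(\delta)$ centralises $L$, so it
is trivial.
\end{proof}

\subsection{End of the proof}\label{ss:end}

Write $\bG_k^{\rm ad}=\prod_i\bH_i$. Let $\Delta_i$, $L_i$, $M_i$, $\tau_i$ and
$q_i=p^{f_i}$ be the objects attached above to $\bH_i$. The Frobenius $\sigma$
permutes the indices, and $M_{\sigma i}\simeq M_i^{(p)}$ as $\Gamma$-modules. The
$M_i$ are subquotients of $T^{1,1}_k$ and are pairwise non-isomorphic as
$\bG$-modules. So they are pairwise non-isomorphic as $\Gamma$-modules.

By Proposition \ref{prop:standard} and Steinberg's tensor product theorem,
$M_i^{(p^s)}\simeq M_i$ as $\Gamma$-modules exactly when $f_i\mid s$. So the
$\sigma$-orbit of $i$ has length $f_i$. Then $\sigma^{f_i}$ and $\tau_i$ are the
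Frobenius endomorphisms of two $\F_{q_i}$-structures on $\bH_i$, and both fix
$L_i$ pointwise. They differ by an automorphism of $\bH_i$ fixing $L_i$. By
Schur's lemma it acts on the simple Lie algebra $M_i$ as a scalar, so it is
trivial. Thus $\tau_i=\sigma^{f_i}$. It follows that $\bG^{\rm ad}(\F_p)^+$ is
the product of the $L_i$, where $i$ runs over representatives of the
$\sigma$-orbits.

The image of $[\Gamma,\Gamma]$ lies in this product and surjects onto each
factor. If it is a proper subgroup, Goursat's lemma gives indices $i,j$ in
different orbits such that its projection to $L_i\times L_j$ is the graph of an
isomorphism. This isomorphism is induced by a map $\psi:\bH_i\to\bH_j$ which is a
power $p^s$ of Frobenius followed by an isomorphism. For $\gamma\in\Gamma$, with
components $\gamma_i$ and $\gamma_j$, the elements $\psi(\gamma_i)$ and
$\gamma_j$ act in the same way on $L_j$. So they are equal. Hence
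$M_j\simeq M_i^{(p^s)}\simeq M_{\sigma^si}$ as $\Gamma$-modules. This forces
$j=\sigma^si$, a contradiction.

So every element of $\bG(\F_p)^+$ is the product of an element of $\Gamma$ and a
central element of $\bG(k)$. As $\bG(\F_p)^+$ is perfect, it is contained in
$\Gamma$. This proves Theorem \ref{th:group}. \qed

\section{Computation of the Galois image}\label{s:gal}

\subsection{The inertia groups}

Let $v\mid p$. Let $\breve K$ be the completion of the maximal unramified
extension of $K_v$, so that $I_v=G_{\breve K}$. Choose a uniformiser $\pi$ and
compatible roots $\pi_n=\pi^{1/p^n}$. Let $I_{v,\infty}\subset I_v$ be the
subgroup fixing all the $\pi_n$. The theory of the field of norms identifies
$I_{v,\infty}$ with $G_F$.

\begin{deftn}
An $\F_p$-representation of $G_K$ has \emph{amplitude $\leq r$ at $v$} in the
following cases:
\begin{itemize}
\item $v\mid p$, and its restriction to $I_{v,\infty}$ has width $\leq e_vr$;
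\item $v\nmid p$, and $(g-1)^{r+1}$ acts as zero for all $g\in I_v$.
\end{itemize}
\end{deftn}

This property passes to direct sums of subquotients of the representation.

\begin{prop}\label{prop:ampl}
If $X$ is semi-stable at $v$ and $e_vr<p-1$, then $H$ has amplitude $\leq r$ at
$v$.
\end{prop}

\begin{proof}
Let $v\mid p$. By \cite[Theorem 1.1]{Ca}, with $n=1$ and $i=r$, and by the
duality of \cite[\S2.3]{Ca}, we have $H^\vee\simeq T_{\rm st}^\star(\mathcal M)$
over $\breve K$. Here $\mathcal M$ is an object of Breuil's category
$\underline{\mathcal M}^r$ killed by $p$. By \cite[\S2]{CL}, after forgetting its
monodromy operator, $\mathcal M$ comes from a Kisin module $\fM$ of height
$\leq r$, compatibly with the representations of $I_{v,\infty}$. Explicitly, $\fM$
is free over $k[[u]]$, it satisfies $u^{e_vr}\fM\subset\Phi(\fM)\subset\fM$, and
$H^\vee\simeq\mathrm{Hom}_\varphi(\fM,F^{\rm sep})$. So $D(H)=\fM[1/u]$, as
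required.

Let $v\nmid p$. Inertia acts trivially on the sheaves of nearby cycles
$R^j\Psi\F_p$ of a semi-stable scheme \cite[\S3]{Il}. Their spectral sequence
gives a filtration of $H$ with $r+1$ graded pieces, on each of which $I_v$ acts
trivially.
\end{proof}

\begin{lemma}\label{lem:closure}
If $v\mid p$ and $e_v<p-1$, the conjugates of $I_{v,\infty}$ in $I_v$ generate a
dense subgroup of $I_v$.
\end{lemma}

\begin{proof}
We must show that $\breve K(\pi_n)$ contains no non-trivial Galois extension $E$
of $\breve K$. Since $e_v<p-1$, the extension $\breve K(\mu_p)/\breve K$ is
non-trivial, of degree prime to $p$. So $\mu_p\not\subset\breve K(\pi_n)$. Let
$[\breve K(\pi_n):E]=p^j$. The norm of $\pi_n$ to $E$ is $\pi_{n-j}$ times a
$p$-power root of unity, which must be $1$. Hence $E=\breve K(\pi_{n-j})$, and
this is Galois over $\breve K$ only if $j=n$.
\end{proof}

\subsection{The proofs}

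\begin{prop}\label{prop:inertia}
Let $V$ have amplitude $\leq r$ at $v$, and let $J_v$ be the image of $I_v$ in
$\GL(V)$. If $d\geq1$ and $d\,e_vr<p-1$, then $J_v$ has a $d$-envelope. If
$5e_vr<p-1$, then $J_v$ is generated by unipotent elements and narrow elements.
\end{prop}

\begin{proof}
If $v\mid p$, then $J_v$ is generated by conjugates of the image of
$I_{v,\infty}$, by Lemma \ref{lem:closure}. Apply Proposition \ref{prop:env},
paragraph \ref{ss:envdef} and Corollary \ref{cor:narrow}. If $v\nmid p$, then
$J_v$ is a $p$-group. It is therefore a cyclic quotient of tame inertia, and
Lemma \ref{lem:unip} applies.
\end{proof}

Theorem \ref{th:local} follows from Propositions \ref{prop:ampl} and
\ref{prop:inertia}. In the same way, Theorem \ref{th:main} is a special case of
the next statement.

\begin{theo}\label{th:general}
Let $p>250$, and let $V$ be a semisimple $\F_p$-representation of $G_K$. Suppose
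that for each $v\in\Sigma$ we have $p-1>5e_vr$ and $V$ has amplitude $\leq r$ at
$v$. Let $\Gamma$ be generated by the conjugates of the $J_v$, $v\in\Sigma$, under
$G_K$. Then $\Gamma$ has a reductive $4$-envelope $\bG$, normalised by $G_K$, and
$\bG(\F_p)^+\subset\Gamma\subset\bG(\F_p)$.
\end{theo}

\begin{proof}
Only finitely many $J_v$ are non-trivial. Choose a $4$-envelope of each, and let
$\bG$ be generated by all their conjugates under the finite image of $G_K$. This
is a $4$-envelope of $\Gamma$, normalised by $G_K$. The group $\Gamma$ is normal
in the image of $G_K$, so it acts semisimply. It is generated by unipotent and
narrow elements. So Theorem \ref{th:group} applies.
\end{proof}

\noindent
{\it Remark.} By \cite{Ki}, the generic fibre of a finite flat commutative group
scheme killed by $p$ has amplitude $\leq1$ at $v\mid p$. Likewise, the reduction
of a lattice in a semi-stable representation with Hodge--Tate weights in $[0,r]$
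has amplitude $\leq r$. Theorem \ref{th:general} therefore covers these
representations too.

\begin{proof}[Proof of Corollary \ref{cor:main}]
By d\'evissage, every composition factor of
$H^r_{\text{\'et}}(X_{\bar K},\Z/p^n\Z)$ occurs in $H$. So the kernel of
$\Gal(K(X,p)/K)\to\GL(V)$ is a pro-$p$ group.

For i), this kernel fixes $K'$. If $K'/K$ ramifies at $\Sigma$, then $\Gamma$
surjects onto the simple group $\Gal(K'/K)$. But the non-abelian composition
factors of $\Gamma$ are of Lie type in characteristic $p$.

For ii), take for $\Sigma$ the set of all primes. By Minkowski's theorem,
$\Gamma$ is the whole image.

For iii), let $Q$ be the group of a finite Galois subextension of the
intersection. No simple group is of Lie type in two different characteristics
greater than $7$, so $Q$ is solvable. Modulo a normal $p$-subgroup, $Q$ is a
quotient of $\Gamma$. The perfect group $\bG(\F_p)^+$ dies in this quotient, which
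is therefore abelian. So the order of $[Q,Q]$ is a power of $p$. By symmetry it is
also a power of $p'$, so $Q$ is abelian.
\end{proof}

Here is the form in which the exclusion of exceptional subgroups is usually
applied, for instance to the $p$-torsion of a principally polarised abelian
variety of any dimension.

\begin{cor}
In Theorem \ref{th:general}, suppose that $G_K$ acts by similitudes of a
symplectic form on $V$, and acts irreducibly on $\mathfrak{sp}(V)$. If $\Gamma$
does not consist of scalars, then it contains $\mathrm{Sp}(V)$.
\end{cor}

\begin{proof}
The line spanned by the form is $\Gamma$-stable, so $\bG\subset\mathrm{GSp}_V$.
If $\bG$ were a torus, its fixed space in $\mathfrak{sp}(V)$ would be non-zero and
$G_K$-stable, so $\bG$ would be scalar. Hence the Lie algebra of the derived group
of $\bG$ is a non-zero $G_K$-stable subspace of $\mathfrak{sp}(V)$. So
$\bG\supset\mathrm{Sp}_V$.
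\end{proof}

\subsection{The constant $5$}\label{ss:sharp}

\begin{prop}
Let $p\equiv1\pmod5$. There are a number field $K$, a place $v\mid p$ with
$p-1=5e_v$, and an elliptic curve over $K$, semi-stable at $v$, for which the
conclusion of Theorem \ref{th:main} fails with $r=1$ and $\Sigma=\{v\}$.
\end{prop}

\begin{proof}
Choose an elliptic curve $E/\Q$ whose mod $p$ representation is surjective, and
which over $\Q_p$ is a Tate curve whose parameter is a $p$-th power. The second
condition is open and non-empty in the $p$-adic topology. So $E$ exists by
Hilbert's irreducibility theorem with weak approximation.

Let $N/\Q$ be the extension with group $\PGL_2(\F_p)$ cut out by $E[p]$. Inertia
at $p$ acts on $E[p]$ as on $\mu_p\oplus\Z/p\Z$. So the inertia group $C$ of a
place of $N$ above $p$ is cyclic of order $p-1$. The group $\PGL_2(\F_p)$ contains
a copy of $A_5$, and its subgroups of order $5$ are conjugate. We may therefore
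choose the copy so that $C\cap A_5$ has order $5$.

Let $K=N^{A_5}$, and let $v$ be the place below the chosen one. Then
$e_v=(p-1)/5$, and $E_K$ is semi-stable at $v$. The projective image of $\Gamma$
is a non-trivial normal subgroup of $A_5$, so it is $A_5$. This group has order
prime to $p$, so it is not of Lie type in characteristic $p$.
\end{proof}

\end{document}
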